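\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[american]{babel}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NU}[1]{\mathrm{V}(#1)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[Cyclic Sylow subgroups and units of group rings]
{Cyclic Sylow subgroups and units of integral group rings:
a proof by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Hertweck's theorem that, for an odd prime $p$,
a finite group $G$ contains $C_{p}\times C_{p}$ whenever the group of
normalized units of $\ZZ G$ does. It needs only linear algebra and the
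product rule for derivatives. Kimmerle's companion result for $p=2$ is
proved separately, without the Brauer--Suzuki theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

Which finite groups $H$ cannot occur in $\NU{\ZZ G}$, the group of units
of augmentation one in the integral group ring of a finite group $G$,
without occurring in $G$? The question goes back to the thesis of
G.~Higman (1940) and is now called the subgroup isomorphism problem.
Not every $H$ has this property, by Hertweck (2001). Cyclic groups of
prime power order have it, by Cohn and Livingstone (1965). So do
$C_{2}\times C_{2}$, as Kimmerle noticed (see Section~\ref{Sec:Kim}),
and $C_{4}\times C_{2}$, by Margolis (2017). The only other positive case
listed in the survey of Margolis and del R\'io (2019) is the main theorem
of Hertweck (2007b), which is the subject of this note.

\begin{theoremA}[Hertweck]
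Let $p$ be an odd prime and $G$ a finite group. If $C_{p}\times C_{p}$
embeds into $\NU{\ZZ G}$, then the Sylow $p$-subgroups of $G$ are
noncyclic, and $C_{p}\times C_{p}$ embeds into $G$.
\end{theoremA}

The original proof, the only one we are aware of, rests on a vanishing
theorem for partial augmentations, Theorem~2.3 in Hertweck (2007a).
That theorem is obtained by showing that a lattice over a complete
discrete valuation ring is projective and applying Green's theorem on
zeros of characters. One then determines how Galois automorphisms act on
partial augmentations, and compares the ranks of an idempotent in two
induced representations.

The proof in Section~\ref{Sec:proof} has none of these steps, and uses
neither partial augmentations nor character theory. All it needs to know
about a torsion unit $u\neq 1$ of $\NU{\ZZ G}$ is that its coefficient at
$1$ is zero. This is due to Berman (1955) and G.~Higman (1940), and we
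include the few lines it takes. Given generators $a$ and $b$ of
$C_{p}\times C_{p}$, we reduce modulo $p$ and differentiate
$(b-1)+t(a-1)$ with respect to $t$.

The idea comes from the theorem of D.~G.~Higman (1954) that a group with
cyclic Sylow $p$-subgroups has only finitely many indecomposable modules
in characteristic $p$, whereas those of $C_{p}\times C_{p}$ vary in
families. We do not use this theorem, but Lemma~\ref{L:der} is an
infinitesimal version of it, and borrows its two ingredients, the Jordan
form and averaging over cosets. The operator built there is what
geometers call a connection, and linear combinations of $a-1$ and $b-1$
are familiar from the rank varieties of Carlson (1983). We have not seen
these ideas applied to Theorem~A before.

The same computation gives Corollary~1 of Hertweck (2007b), with no
special treatment of the prime $2$.

\begin{corollary}\label{C1}
Let $p$ be any prime. If a Sylow $p$-subgroup $P$ of the finite group $G$
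is cyclic, then every finite $p$-subgroup of $\NU{\ZZ G}$ embeds into $P$.
\end{corollary}

Like the original argument, ours also applies when $\ZZ$ is replaced by
its semilocalization at the primes dividing $|G|$, see the end of
Section~\ref{Sec:proof}.

\section{Kimmerle's theorem}\label{Sec:Kim}

This section is a complement, and nothing in it is used for Theorem~A.
Kimmerle derived the analogue for $p=2$ from the theorem of Brauer and
Suzuki (1959). His argument is reported in Section~2 of Hertweck (2007b),
where the lack of a proof without that theorem is pointed out. We obtain
such a proof by applying Hertweck's method of ranks to a quaternionic
representation.

For $u\in\ZZ G$ and $x\in G$, the partial augmentation
$\varepsilon_{x}(u)$ is the sum of the coefficients of $u$ at the
conjugates of $x$. We need a special case of Proposition~2.2 in
Hertweck (2007a), and give an elementary form of his proof.

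\begin{lemma}\label{L:van}
If $u\in\NU{\ZZ G}$ is an involution and $x\in G$ has order
$q=2^{m}\geq 4$, then $\varepsilon_{x}(u)=0$.
\end{lemma}
\begin{proof}
The map $T\colon c\mapsto ucx^{-1}$ on $\ZZ G$ has trace
$|\mathrm{C}_{G}(x)|\,\varepsilon_{x}(u)$, and $T^{q/2}$ interchanges the
elements of $G$ in pairs. On $\FF_{2}G$, therefore, $(T-1)^{q}=0$ and
$(T-1)^{q/2}$ has rank $|G|/2$. A Jordan block of size $d\leq q$
contributes $\max(d-q/2,0)$ to this rank, which is less than $d/2$ unless
$d=q$. So all blocks have size $q$, and there are $c_{i}\in\ZZ G$ such
that the $T^{j}(c_{i})$, $0\leq j<q$, reduce to a basis of $\FF_{2}G$.
They form a basis of $\QQ G$ which $T$ permutes without fixed points.
Hence $T$ has trace zero.
\end{proof}

Assume that $G$ does not contain $C_{2}\times C_{2}$. A Sylow
$2$-subgroup $P$ of $G$ is then cyclic or (generalized) quaternion, by
Theorem~5.4.10 in Gorenstein (1968), so we may regard $P$ as a group of
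units of the real quaternion algebra $\HH$. Let $P$ act on
$\HH\oplus\HH$, trivially on the first summand and by left multiplication
on the second. An involution of $P$ has real trace $4-4=0$ on this space.
The induced module
\[ M=\RR G\otimes_{\RR P}(\HH\oplus\HH) \]
is a right $\HH$-vector space on which $\RR G$ acts $\HH$-linearly. Its
character $\chi$ as an $\RR G$-module has degree $8|G:P|$, and vanishes on
the involutions of $G$ and on all elements whose order is not a power of
$2$. By Lemma~\ref{L:van} and the Berman--Higman result
(Lemma~\ref{L:BH} below), an involution $u$ of $\NU{\ZZ G}$ has partial
augmentation zero at all remaining classes. Thus $\chi(u)=0$.

If $U\cong C_{2}\times C_{2}$ were a subgroup of $\NU{\ZZ G}$, the
idempotent $e=\frac{1}{4}\sum_{u\in U}u$ would satisfy
$\dim_{\RR}eM=\chi(e)=2|G:P|$. This is not divisible by $4$, although
$eM$ is a vector space over $\HH$. We have proved the following.

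\begin{theoremB}[Kimmerle]
If $C_{2}\times C_{2}$ embeds into $\NU{\ZZ G}$ for a finite group $G$,
then it embeds into $G$.
\end{theoremB}

\section{Proof of Theorem~A}\label{Sec:proof}

Write $\tau(c)$ for the coefficient at $1$ of a group ring element $c$.
Over any commutative coefficient ring, $\tau$ is linear and
$\tau(cd)=\tau(dc)$. We begin with the classical fact mentioned in the
introduction, and its usual proof.

\begin{lemma}[Berman, G.~Higman]\label{L:BH}
If $u\in\NU{\ZZ G}$ has finite order and $u\neq 1$, then $\tau(u)=0$.
\end{lemma}
\begin{proof}
Left multiplication by $u$ on $\CC G$ is diagonalizable, with trace
$|G|\tau(u)$. So the integer $\tau(u)$ is the mean of the eigenvalues,
which are roots of unity. If it is nonzero, they are all equal. Then $u$
is a scalar, and $u=1$ as its augmentation is one.
\end{proof}

Let $p$ be any prime, and let $K=\FF_{p}(t)$ be the field of rational
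functions in $t$, with the usual derivative $f\mapsto f'$. For
$c=\sum_{g}c_{g}g$ in $KG$, put $c'=\sum_{g}c_{g}'g$.

\begin{lemma}\label{L:der}
Assume that a Sylow $p$-subgroup $P$ of $G$ is cyclic. Then for every
$z\in KG$ there are $r,s\in KG$ with $z'=zr+sz$.
\end{lemma}
\begin{proof}
Consider the left $KG$-module $M=KG/KGz$. A generator of $P$ acts
unipotently on $M$, so it has a Jordan basis $v_{1},\dotsc,v_{m}$ over
$K$. Define an additive map $D_{0}\colon M\to M$ by
$D_{0}(\sum f_{i}v_{i})=\sum f_{i}'v_{i}$, for $f_{i}\in K$. Since the
Jordan matrix has only the constant entries $0$ and $1$, the map $D_{0}$
commutes with $P$. Hence the average
\[ D=\frac{1}{|G:P|}\sum_{gP\in G/P}gD_{0}g^{-1} \]
is well defined and commutes with $G$. The product rule
$D(fv)=f'v+fD(v)$, for $f\in K$ and $v\in M$, holds for $D$ because it
holds for each $gD_{0}g^{-1}$. These two properties give
\[ D(zv)=z'v+zD(v)\qquad(v\in M). \]
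Take $v=1+KGz$, so that $zv=0$, and write $D(v)=-r+KGz$. The formula then
says that $z'-zr\in KGz$.
\end{proof}

We can now prove Theorem~A. Assume that $G$ has cyclic Sylow
$p$-subgroups, and that $U=\langle a,b\rangle\cong C_{p}\times C_{p}$ is a
subgroup of $\NU{\ZZ G}$. Reading $a$ and $b$ modulo $p$, define elements
of $KG$ by
\[ x=a-1,\qquad y=b-1,\qquad z=y+tx,\qquad w=x^{p-2}z^{p-1}. \]
They commute with each other, and $x^{p}=y^{p}=z^{p}=0$. In particular
$zw=wz=0$, so Lemma~\ref{L:der} gives
\begin{equation}\label{E1}
\tau(z'w)=\tau(zrw)+\tau(szw)=\tau(rwz)+\tau(szw)=0.
\end{equation}
On the other hand, $z'=x$. Using $x^{p}=0$ and the identity
$(X-1)^{p-1}=1+X+\dots+X^{p-1}$ in $\FF_{p}[X]$, we get
\begin{equation}\label{E2}
z'w=x^{p-1}(y+tx)^{p-1}=x^{p-1}y^{p-1}=\sum_{u\in U}u.
\end{equation}
So $\tau(z'w)=1$ by Lemma~\ref{L:BH}, contrary to \eqref{E1}. Thus the
Sylow $p$-subgroups of $G$ are noncyclic. For odd $p$, every noncyclic
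finite $p$-group contains $C_{p}\times C_{p}$, see Theorem~5.4.10 in
Gorenstein (1968), and Theorem~A follows. \qed

\medskip

For Corollary~\ref{C1}, let $H$ be a finite $p$-subgroup of $\NU{\ZZ G}$.
If $H$ is not cyclic, it has a normal subgroup $L$ with
$H/L\cong C_{p}\times C_{p}$. Choose $a,b\in H$ generating $H$ modulo $L$,
define $x$, $y$, $z$, $w$ as above, and let $\sigma$ be the sum of the
elements of $L$. As $\sigma$ commutes with $H$ and $\sigma l=\sigma$ for
$l\in L$, an identity valid in $K[H/L]$ becomes valid in $KG$ after
multiplication by $\sigma$. So \eqref{E1} and \eqref{E2} yield
$\tau(z'\sigma w)=0$ and $z'\sigma w=\sum_{h\in H}h$, again contradicting
Lemma~\ref{L:BH}. Hence $H$ is cyclic. By the same lemma, the idempotent
$\frac{1}{|H|}\sum_{h\in H}h$ has trace $|G|/|H|$ on $\QQ G$, which gives
the well known fact that $|H|$ divides $|G|$. Therefore $H$ embeds into
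$P$. \qed

\medskip

Finally, replace $\ZZ$ by the ring $R$ of rational numbers with
denominator prime to $|G|$. For a torsion unit $u$ of $RG$, the rational
number $|G|\tau(u)$ is a sum of roots of unity, so $\tau(u)$ lies in
$R\cap\frac{1}{|G|}\ZZ=\ZZ$. Thus Lemma~\ref{L:BH} holds for $\NU{RG}$,
and the order of a finite subgroup again divides $|G|$. Only primes $p$
dividing $|G|$ need to be considered, and for these $R$ maps onto
$\FF_{p}$. The proofs of Theorem~A and Corollary~\ref{C1} then apply
unchanged.

\section*{References}

{\small
\begin{list}{}{
\setlength{\leftmargin}{\parindent}
\setlength{\labelwidth}{\parindent}
\addtolength{\labelwidth}{-\labelsep}}
\item[Berman, S.~D. (1955).]
On the equation $x^{m}=1$ in an integral group ring.
{\it Ukrain. Mat. \v Z.} 7:253--261.
\item[Brauer, R., Suzuki, M. (1959).]
On finite groups of even order whose $2$-Sylow group is a quaternion group.
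{\it Proc. Nat. Acad. Sci. U.S.A.} 45:1757--1759.
\item[Carlson, J.~F. (1983).]
The varieties and the cohomology ring of a module.
{\it J. Algebra} 85:104--143.
\item[Cohn, J.~A., Livingstone, D. (1965).]
On the structure of group algebras.~I.
{\it Canad. J. Math.} 17:583--593.
\item[Gorenstein, D. (1968).]
{\it Finite groups.} New York: Harper \& Row.
\item[Hertweck, M. (2001).]
A counterexample to the isomorphism problem for integral group rings.
{\it Ann. of Math. (2)} 154:115--138.
\item[Hertweck, M. (2007a).]
Partial augmentations and Brauer character values of torsion units in
group rings. E-print \url{arXiv:math/0612429v2}.
\item[Hertweck, M. (2007b).]
Unit groups of integral finite group rings with no noncyclic abelian
finite subgroups. E-print \url{arXiv:0704.0412}.
\item[Higman, D.~G. (1954).]
Indecomposable representations at characteristic $p$.
{\it Duke Math. J.} 21:377--381.
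\item[Higman, G. (1940).]
Units in group rings. {\it Ph.D. thesis.} University of Oxford.
\item[Margolis, L. (2017).]
Subgroup isomorphism problem for units of integral group rings.
{\it J. Group Theory} 20:289--307 (e-print \url{arXiv:1511.04550}).
\item[Margolis, L., del R\'io, \'A. (2019).]
Finite subgroups of group rings: a survey.
{\it Adv. Group Theory Appl.} 8:1--37 (e-print \url{arXiv:1809.00718}).
\end{list}
}

\end{document}
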